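\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.35cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{\bf\Large The tetrahedron problem for $2$-colorable triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mubayi and Talbot~\cite{MT08} conjectured that a $2$-colorable $3$-uniform hypergraph without the tetrahedron $K_4^3$ has edge density at most $4/9+o(1)$. We disprove this conjecture by showing that the limiting maximum density lies between $1/2$ and $0.52375$.

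We also solve the problem exactly, for every number of vertices and all sizes of the color classes, when no four vertices span exactly one edge. In this case the limiting density is $1/2$, and we determine all extremal hypergraphs. This is a $2$-colorable counterpart of theorems of Razborov and Pikhurko. Whether $1/2$ is the answer without the additional hypothesis remains open.
\end{abstract}

\noindent\textit{Keywords:} hypergraph Tur\'an problems, tetrahedron, $2$-colorable hypergraphs\\
\textit{MSC2020:} 05C35, 05C65, 05C15

\section{Introduction}\label{SEC:Intro}

A $3$-graph $\cH$ is a family of $3$-element subsets, called edges, of a finite vertex set. We write $|\cH|$ for the number of edges. For a $3$-graph $F$, let $\mathrm{ex}(n,F)$ be the largest size of an $n$-vertex $3$-graph with no copy of $F$, and let $\pi(F)\coloneqq\lim_{n\to\infty}\mathrm{ex}(n,F)/\binom n3$.

Tur\'an's tetrahedron problem~\cite{Tur41} asks for $\pi(K_4^3)$, where $K_4^3$ consists of all four triples on four vertices. Tur\'an's construction has three nearly equal parts $V_1,V_2,V_3$ and contains the triples of types $V_1V_2V_3$, $V_1V_1V_2$, $V_2V_2V_3$, and $V_3V_3V_1$. It gives $\pi(K_4^3)\ge 5/9$, which he conjectured to be sharp. Further examples of the same density were found by Brown~\cite{Bro83}, Kostochka~\cite{Kos82}, and Fon-Der-Flaass~\cite{FdF88}. The best upper bounds come from flag algebra computations (see~\cite{Raz10,JPILY26}), and the bound $0.55733$ is recorded in~\cite{JLM26}. Ma and Zhao~\cite{MZ26} recently disproved Tur\'an's corresponding conjecture for every larger complete $3$-graph, but the case of $K_4^3$ is still open.

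A $3$-graph is $t$-colorable if its vertices can be split into $t$ classes, none of which contains an edge. Talbot~\cite{Tal07} introduced Tur\'an problems for $t$-colorable hypergraphs and used them to bound an ordinary Tur\'an density. Mubayi and Talbot~\cite{MT08} continued this study. Put
\begin{align*}
    \mathrm{ex}_t^*(n,F)&\coloneqq\max\{|\cH| : \cH \text{ is a $t$-colorable $F$-free $3$-graph on $n$ vertices}\},\\
    \pi_t^*(F)&\coloneqq\lim_{n\to\infty}\mathrm{ex}_t^*(n,F)\Big/\binom n3.
\end{align*}
Both conditions are inherited by induced subgraphs, so the ratio is nonincreasing in $n$ and the limit exists.

Tur\'an's construction is $3$-colorable. Hence, if his conjecture holds, then $t=2$ is the only nontrivial case in which the coloring condition changes the density for $K_4^3$. A natural candidate in this case has parts $V_1,V_2$ of sizes about $2n/3$ and $n/3$ and consists of the triples of type $V_1V_1V_2$. Its density tends to $4/9$.

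\begin{conjecture}[Mubayi--Talbot~\cite{MT08}]\label{CONJ:MT}
We have $\pi_2^*(K_4^3)=4/9$.\footnote{The conjecture is quoted from memory. None of the proofs below relies on~\cite{MT08}.}
\end{conjecture}

We show that this is false. For nonnegative integers $a,b,n$, define
\begin{align*}
    \varphi(a,b)\coloneqq a\binom b2+\binom{a+1}3
    \qquad\text{and}\qquad
    \varphi(n)\coloneqq\varphi\left(\lfloor n/2\rfloor,\lceil n/2\rceil\right)=\frac{n^3}{12}+O(n^2).
\end{align*}

\begin{theorem}\label{THM:lower}
For every $n\ge2$, we have $\mathrm{ex}_2^*(n,K_4^3)\ge\varphi(n)$. In particular, $\pi_2^*(K_4^3)\ge1/2$.
\end{theorem}

We know of no published upper bound for $\pi_2^*(K_4^3)$ better than those for $\pi(K_4^3)$. A direct application of the Cauchy--Schwarz inequality gives $3\sqrt2/8=0.5303\ldots$ (see Section~\ref{SEC:Upper}). Our second result improves on both.

\begin{theorem}\label{THM:upper}
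Every $2$-colorable $K_4^3$-free $3$-graph on $n$ vertices has at most $0.52375\,n^3/6$ edges. In particular, $\pi_2^*(K_4^3)\le0.52375$.
\end{theorem}

We do not close the gap between these two theorems in general. We do close it under the hypothesis that no four vertices span exactly one edge. Under this hypothesis, and with no coloring condition, Razborov~\cite{Raz10} proved that the limiting density is $5/9$. Pikhurko~\cite{Pik11} then showed that Tur\'an's construction is the only extremal example for large $n$.

The extremal examples with two colors are as follows. Let $A=\{u_1,\ldots,u_a\}$ and $B$ be disjoint sets. Given $X_1,\ldots,X_a\subseteq B$, define a $3$-graph on $A\cup B$ by
\begin{align*}
    \bS[X_1,\ldots,X_a]\coloneqq{}&\bigl\{u_iu_jv : 1\le i<j\le a,\ v\in X_j\bigr\}\\
    &\cup\bigl\{u_jvw : 1\le j\le a,\ \{v,w\}\in\tbinom B2\setminus\tbinom{X_j}2\bigr\}.
\end{align*}
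We call this $3$-graph \emph{tight} if $|X_j|\in\{j-1,j\}$ for every $j$. If in addition $X_1\subseteq\cdots\subseteq X_a$, we call it a \emph{staircase} on $(A,B)$. Any ordering of $A$ is allowed in these definitions.

\begin{theorem}\label{THM:exact}
Let $\cH$ be a $K_4^3$-free $3$-graph in which no four vertices span exactly one edge. Suppose that $\cH$ has a $2$-coloring with classes $A,B$ of sizes $1\le a\le b$. Then
\begin{align*}
    |\cH|\le\varphi(a,b),
\end{align*}
with equality exactly when $\cH$ is a staircase on $(A,B)$. Consequently, for every $n\ge3$, the largest such $3$-graphs on $n$ vertices have $\varphi(n)$ edges, and they are precisely the staircases with $a+b=n$ and $0\le b-a\le2$.
\end{theorem}

Staircases are special cases of older constructions, in particular those of R\"odl~\cite{Rod86} and Fon-Der-Flaass~\cite{FdF88}. We explain the connection in Section~\ref{SEC:Construction}.

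Both upper bounds rest on the fact that a tetrahedron in a $2$-colored $3$-graph has two vertices in each class. For Theorem~\ref{THM:exact}, we show that the neighborhood of each pair in $A$ is independent in the link of one of its two vertices. This orients the pairs of $A$ and reduces the problem to counting transitive triples in a tournament. For Theorem~\ref{THM:upper}, we restrict the links of the vertices of $B$ to three random vertices of $A$ and estimate how often two such restrictions share an edge.

Section~\ref{SEC:Construction} analyzes the construction and proves Theorem~\ref{THM:lower}. Theorems~\ref{THM:exact} and~\ref{THM:upper} are proved in Sections~\ref{SEC:Exact} and~\ref{SEC:Upper}, respectively. Section~\ref{SEC:Remarks} discusses the remaining problem.

\section{The construction}\label{SEC:Construction}

In this section, we count the edges of $\bS[X_1,\ldots,X_a]$ and examine its four-vertex subsets. We use the convention $\binom m2=m(m-1)/2$ for every integer $m$. Thus $\binom m2\ge0$, with equality exactly when $m\in\{0,1\}$. The following identities are checked by expansion.

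\begin{fact}\label{FACT:identities}
For all integers $j,x$, and all integers $a\ge0$ and $b\ge1$,
\begin{align}
    (j-1)x-\binom x2&=\binom j2-\binom{j-x}2,\label{eq:square}\\
    \varphi(a+1,b-1)-\varphi(a,b)&=\binom{b-a-1}2.\label{eq:balance}
\end{align}
\end{fact}

\begin{lemma}\label{LEM:construction}
Let $|A|=a$ and $|B|=b$, and let $\bS\coloneqq\bS[X_1,\ldots,X_a]$.
\begin{enumerate}
    \item[(i)] The $3$-graph $\bS$ is $2$-colorable and $K_4^3$-free.
    \item[(ii)] If $\bS$ is tight, then $|\bS|=\varphi(a,b)$.
    \item[(iii)] If $X_1\subseteq\cdots\subseteq X_a$, then no four vertices of $\bS$ span exactly one edge.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:construction}]
Every edge meets both $A$ and $B$. Hence $\bS$ is $2$-colorable, and a tetrahedron would have vertex set $\{u_i,u_j,v,w\}$ with $i<j$ and $v,w\in B$. The edges $u_iu_jv$ and $u_iu_jw$ force $v,w\in X_j$, and then $u_jvw$ is not an edge. This proves (i).

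Counting the two kinds of edges and using~\eqref{eq:square}, we obtain
\begin{align*}
    |\bS|=\sum_{j=1}^a\left((j-1)|X_j|+\binom b2-\binom{|X_j|}2\right)
    =\varphi(a,b)-\sum_{j=1}^a\binom{j-|X_j|}2.
\end{align*}
The last sum vanishes when $\bS$ is tight, which proves (ii).

For (iii), let $Q$ be a set of four vertices. If $Q$ lies in one class, it spans no edge. Three cases remain.

Suppose first that $Q\cap A=\{u_j\}$. Then $Q$ spans $3-\binom{|Q\cap X_j|}2\in\{0,2,3\}$ edges.

Suppose next that $Q=\{u_i,u_j,u_k,v\}$ with $i<j<k$. If $v\in X_k$, then $u_iu_kv$ and $u_ju_kv$ are both edges. If $v\notin X_k$, then also $v\notin X_j$, and $Q$ spans no edge.

Finally, suppose that $Q=\{u_i,u_j,v,w\}$ with $i<j$. If $v,w\in X_j$, then $u_iu_jv$ and $u_iu_jw$ are both edges. Otherwise neither $X_j$ nor $X_i$ contains $\{v,w\}$, so $u_ivw$ and $u_jvw$ are both edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:lower}]
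Take $a=\lfloor n/2\rfloor$, $B=\{v_1,\ldots,v_{\lceil n/2\rceil}\}$, and $X_j=\{v_1,\ldots,v_j\}$ for $1\le j\le a$. By Lemma~\ref{LEM:construction}, the resulting staircase is $2$-colorable, is $K_4^3$-free, and has $\varphi(n)=(1/2+o(1))\binom n3$ edges.
\end{proof}

We now relate staircases to earlier work. Since the sets $X_j$ are nested, the order on $A$ extends to a linear order on $A\cup B$ in which $v\in B$ precedes $u_j$ exactly when $v\in X_j$. A triple is then an edge exactly when its first two vertices have different colors. Thus each vertex has a complete bipartite link on its predecessors. This is the pattern of R\"odl's construction~\cite{Rod86}, in which the bipartitions are chosen at random; here they all agree. The same order gives an acyclic orientation of the complete bipartite graph between $A$ and $B$, and the staircase is the complement of the $3$-graph that Fon-Der-Flaass~\cite{FdF88} associates with this orientation. A related construction of density $1/2$ appears in the work of Conlon and Sch\"ulke~\cite{CS25} on accumulation points of Tur\'an densities.

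Three parts already suffice to exceed $4/9$. Delete the triples of type $V_3V_3V_1$ from Tur\'an's construction, and give $V_1,V_2,V_3$ the proportions $2/5,2/5,1/5$. Then $V_1\cup V_3$ and $V_2$ form a $2$-coloring, and the density tends to $(24+24+12)/125=12/25$.

\section{The exact result}\label{SEC:Exact}

Throughout this section, $\cH$ is a $3$-graph with a $2$-coloring whose classes $A,B$ have sizes $a,b$. For distinct $u,u'\in A$, let
\begin{align*}
    N(uu')\coloneqq\{v\in B : uu'v\in\cH\}.
\end{align*}
We say that $u$ \emph{controls} the pair $uu'$ if $uvw\notin\cH$ for all distinct $v,w\in N(uu')$. A pair is \emph{controlled} if at least one of its two vertices controls it.

\subsection{An edge bound for controlled pairs}

We first prove the bound under a hypothesis that concerns only the pairs in $A$.

\begin{proposition}\label{PROP:controlled}
If every pair in $A$ is controlled, then $|\cH|\le\varphi(a,b)$. If equality holds, then $\cH$ is a tight $3$-graph $\bS[X_1,\ldots,X_a]$ with $X_1=\emptyset$.
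\end{proposition}

\begin{proof}[Proof of Proposition~\ref{PROP:controlled}]
Orient each pair in $A$ away from a vertex that controls it, and let $d(u)$ be the out-degree of $u$ in the resulting tournament. If $d(u)\ge1$, let $X_u$ be a largest set among the sets $N(uu')$ with $u\to u'$. If $d(u)=0$, put $X_u\coloneqq\emptyset$.

The number of edges with two vertices in $A$ is
\begin{align}\label{eq:AAB}
    \sum_{u\in A}\ \sum_{u':\,u\to u'}|N(uu')|\le\sum_{u\in A}d(u)|X_u|.
\end{align}
No pair inside $X_u$ forms an edge with $u$. Hence, for each $u\in A$,
\begin{align}\label{eq:ABB}
    \left|\left\{vw\in\tbinom B2 : uvw\in\cH\right\}\right|\le\binom b2-\binom{|X_u|}2.
\end{align}
Adding these bounds and applying~\eqref{eq:square} with $j=d(u)+1$ gives
\begin{align}\label{eq:sum}
    |\cH|\le a\binom b2+\sum_{u\in A}\binom{d(u)+1}2-\sum_{u\in A}\binom{d(u)+1-|X_u|}2.
\end{align}
The sum $\sum_u\binom{d(u)}2$ counts the transitive triples of the tournament. Therefore
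\begin{align}\label{eq:tournament}
    \sum_{u\in A}\binom{d(u)+1}2=\sum_{u\in A}\binom{d(u)}2+\binom a2\le\binom a3+\binom a2=\binom{a+1}3.
\end{align}
The last sum in~\eqref{eq:sum} is nonnegative, so $|\cH|\le\varphi(a,b)$.

Now suppose that equality holds. By~\eqref{eq:tournament}, the tournament is transitive. Label $A=\{u_1,\ldots,u_a\}$ so that $u_j\to u_i$ whenever $i<j$, and write $X_j\coloneqq X_{u_j}$. Then $d(u_j)=j-1$ and $X_1=\emptyset$. The last sum in~\eqref{eq:sum} vanishes, so $|X_j|\in\{j-1,j\}$ for every $j$. Equality in~\eqref{eq:ABB} shows that, for distinct $v,w\in B$,
\begin{align}\label{eq:nonedges}
    u_jvw\notin\cH\quad\Longleftrightarrow\quad v,w\in X_j.
\end{align}

It remains to show that $N(u_iu_j)=X_j$ for all $i<j$. For $j=2$, this is the definition of $X_2$. For $j\ge3$, equality in~\eqref{eq:AAB} gives $|N(u_iu_j)|=|X_j|\ge2$. Since $u_j$ controls $u_iu_j$, it follows from~\eqref{eq:nonedges} that every pair in $N(u_iu_j)$ lies in $X_j$. Hence $N(u_iu_j)\subseteq X_j$, and the two sets are equal. Thus $\cH=\bS[X_1,\ldots,X_a]$.
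\end{proof}

\subsection{Proof of Theorem~\ref{THM:exact}}

The next lemma shows that the two conditions on four-vertex sets imply the hypothesis of Proposition~\ref{PROP:controlled}.

\begin{lemma}\label{LEM:controlled}
Suppose that $\cH$ is $K_4^3$-free and that no set with one vertex in $A$ and three in $B$ spans exactly one edge. Then every pair in $A$ is controlled.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:controlled}]
For $u\in A$ and $v,w\in B$, write $v\sim_u w$ if $v=w$ or $uvw\notin\cH$. This is an equivalence relation. Indeed, if $v\sim_u w$ and $w\sim_u z$ but $v\not\sim_u z$, then $v,w,z$ are distinct, and $uvz$ is the only edge in $\{u,v,w,z\}$.

Fix distinct $u,u'\in A$, and let $N\coloneqq N(uu')$. We may assume that $|N|\ge2$. Any two distinct vertices $v,w\in N$ satisfy $v\sim_u w$ or $v\sim_{u'}w$, as otherwise $\{u,u',v,w\}$ spans a tetrahedron.

Let $R$ be the graph on $N$ formed by the pairs with $v\sim_u w$. If $R$ is connected, then $N$ lies in one class of $\sim_u$, so $u$ controls $uu'$. If $R$ is disconnected, then its complement is connected. Every edge $vw$ of the complement satisfies $v\sim_{u'}w$. Thus $N$ lies in one class of $\sim_{u'}$, and $u'$ controls $uu'$.
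\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:exact}]
Lemma~\ref{LEM:controlled} and Proposition~\ref{PROP:controlled} give $|\cH|\le\varphi(a,b)$. If equality holds, then $\cH=\bS[X_1,\ldots,X_a]$ is tight and $X_1=\emptyset$. Suppose that $v\in X_j\setminus X_k$ for some $2\le j<k\le a$. Then $u_1u_jv$ is the only edge in $\{u_1,u_j,u_k,v\}$, contrary to the hypothesis. Hence the sets $X_j$ are nested, and $\cH$ is a staircase.

Conversely, staircases on $(A,B)$ exist because $a\le b$. By Lemma~\ref{LEM:construction}, each of them satisfies the hypotheses and has $\varphi(a,b)$ edges.

Finally, fix $n=a+b\ge3$. A coloring with an empty class allows no edges, while $\varphi(n)>0$, so this case can be ignored. By~\eqref{eq:balance}, replacing $(a,b)$ with $(a+1,b-1)$ strictly increases $\varphi$ when $b-a\ge3$ and preserves it when $b-a=2$. Therefore $\varphi(a,b)\le\varphi(n)$ for $a\le b$, with equality exactly when $b-a\le2$. This completes the proof.
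\end{proof}

\section{The general upper bound}\label{SEC:Upper}

In this section, $\cH$ is an arbitrary $K_4^3$-free $3$-graph on $n$ vertices with a $2$-coloring whose classes $A,B$ have sizes $1\le a\le b$. Choose $u_1,u_2,u_3\in A$ and $v,w\in B$ uniformly and independently. A triple with a repeated vertex is regarded as a nonedge. Set
\begin{align*}
    \alpha\coloneqq\PP(u_1u_2v\in\cH),\qquad
    \beta\coloneqq\PP(u_1vw\in\cH),\qquad
    \lambda\coloneqq a/n\le1/2.
\end{align*}
Then $|\cH|=\alpha a^2b/2+\beta ab^2/2$, so
\begin{align}\label{eq:density}
    \frac{6|\cH|}{n^3}=3\lambda(1-\lambda)\bigl(\lambda\alpha+(1-\lambda)\beta\bigr).
\end{align}

For comparison, we first derive the simple bound mentioned in the introduction. The events $\{u_1u_2v,u_1u_2w\in\cH\}$ and $\{u_1vw,u_2vw\in\cH\}$ are disjoint. By convexity, their probabilities are at least $\alpha^2$ and $\beta^2$. Thus $\alpha^2+\beta^2\le1$, and~\eqref{eq:density} is at most
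\begin{align*}
    3\lambda(1-\lambda)\sqrt{\lambda^2+(1-\lambda)^2}\le\frac{3\sqrt2}8.
\end{align*}
The improvement comes from using the third vertex $u_3$.

\subsection{Random subgraphs of a triangle}

We identify a subgraph $G$ of the triangle $K_3$ with its edge set.

\begin{lemma}\label{LEM:triangle}
Let $G,G'$ be independent and identically distributed random subgraphs of $K_3$. Then
\begin{align*}
    \PP(G\cap G'\ne\emptyset)+\frac78\,\PP(G=G'=K_3)\ge\frac7{36}\bigl(\EE|G|\bigr)^2.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:triangle}]
Let $e_1,e_2,e_3$ be the edges of $K_3$, and put
\begin{align*}
    x\coloneqq\PP(G=K_3),\qquad y_i\coloneqq\PP(G=K_3\setminus\{e_i\}),\qquad z_i\coloneqq\PP(G=\{e_i\}).
\end{align*}
Label the edges so that $z_1\ge z_2,z_3$. Write $s\coloneqq x+y_1+y_2+y_3$ and $t\coloneqq z_2+z_3$.

Any two subgraphs with at least two edges intersect. The subgraph $K_3\setminus\{e_i\}$ meets $\{e_j\}$ exactly when $i\ne j$. Hence
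\begin{align*}
    \PP(G\cap G'\ne\emptyset)
    &=s^2+2x(z_1+t)+2\sum_{i=1}^3y_i(z_1+t-z_i)+\sum_{i=1}^3z_i^2\\
    &\ge s^2+2st+\frac{t^2}2+2xz_1+z_1^2,
\end{align*}
where we used $z_i\le z_1$ and $z_2^2+z_3^2\ge t^2/2$. Set $p\coloneqq s+t/2$ and $q\coloneqq x+z_1$. Since $\PP(G=G'=K_3)=x^2$, the left-hand side of the claimed inequality is at least $p^2+\frac78q^2$.

On the other hand, $\EE|G|=2s+x+z_1+t=2p+q$. The Cauchy--Schwarz inequality gives
\begin{align*}
    (2p+q)^2\le\left(4+\frac87\right)\left(p^2+\frac78q^2\right)=\frac{36}7\left(p^2+\frac78q^2\right),
\end{align*}
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:upper}}

We now convert Lemma~\ref{LEM:triangle} into a relation between the two densities.

\begin{lemma}\label{LEM:tradeoff}
We have $\beta+0.68\,\alpha^2\le1.029$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEM:tradeoff}]
Define two graphs on $\{1,2,3\}$ and a subset of $\{1,2,3\}$ by
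\begin{align*}
    G\coloneqq\{ij : u_iu_jv\in\cH\},\qquad
    G'\coloneqq\{ij : u_iu_jw\in\cH\},\qquad
    C\coloneqq\{i : u_ivw\notin\cH\}.
\end{align*}
The set $C$ meets every edge of $G\cap G'$. Indeed, if $ij\in G\cap G'$ and $i,j\notin C$, then $u_i,u_j,v,w$ are distinct and span a tetrahedron. In particular, $G\cap G'\ne\emptyset$ implies $|C|\ge1$, and $G=G'=K_3$ implies $|C|\ge2$.

Conditional on $u_1,u_2,u_3$, the graphs $G$ and $G'$ are independent and identically distributed. We apply Lemma~\ref{LEM:triangle} under this conditioning and then average. Since $\EE|G|=3\alpha$, Jensen's inequality yields
\begin{align}\label{eq:cover-lower}
    \PP(|C|\ge1)+\frac78\,\PP(|C|\ge2)\ge\frac7{36}(3\alpha)^2=\frac74\alpha^2.
\end{align}

Next, condition on $v,w$ instead. Let $c=c(v,w)$ be the proportion of vertices $u\in A$ with $uvw\notin\cH$, so that $\EE c=1-\beta$. Given $v,w$, the variable $|C|$ is binomial with parameters $3$ and $c$. The left-hand side of~\eqref{eq:cover-lower} therefore equals $\EE g(c)$, where
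\begin{align*}
    g(c)\coloneqq1-(1-c)^3+\frac78(3c^2-2c^3)=3c-\frac38c^2-\frac34c^3.
\end{align*}
The function $g$ is concave on $[0,1]$, with $g(0.3)=0.846$ and $g'(0.3)=2.5725$. Its tangent at $0.3$ gives $g(c)\le2.5725\,c+0.07425$. Consequently,
\begin{align*}
    1.75\,\alpha^2\le2.5725(1-\beta)+0.07425.
\end{align*}
The lemma follows on dividing by $2.5725$, since $1.75/2.5725>0.68$ and $0.07425/2.5725<0.029$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:upper}]
If a color class is empty, then there are no edges. Otherwise, Lemma~\ref{LEM:tradeoff} and completion of the square in $\alpha$ give
\begin{align*}
    \lambda\alpha+(1-\lambda)\beta
    \le1.029(1-\lambda)+\lambda\alpha-0.68(1-\lambda)\alpha^2
    \le1.029(1-\lambda)+\frac{\lambda^2}{2.72(1-\lambda)}.
\end{align*}
Substituting into~\eqref{eq:density} and using $3/2.72<1.103$, we obtain
\begin{align*}
    \frac{6|\cH|}{n^3}\le h(\lambda)\coloneqq3.087\,\lambda(1-\lambda)^2+1.103\,\lambda^3.
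\end{align*}
We have $h'(\lambda)=3.087(1-2\lambda)^2+0.222\,\lambda^2\ge0$. As $\lambda\le1/2$, it follows that $h(\lambda)\le h(1/2)=0.52375$. This proves Theorem~\ref{THM:upper}.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}

Theorems~\ref{THM:lower} and~\ref{THM:upper} refute Conjecture~\ref{CONJ:MT}, but they leave the value of $\pi_2^*(K_4^3)$ undetermined. Theorem~\ref{THM:exact} suggests the following replacement.

\begin{conjecture}\label{CONJ:new}
For every $n\ge2$, we have $\mathrm{ex}_2^*(n,K_4^3)=\varphi(n)$. In particular, $\pi_2^*(K_4^3)=1/2$.
\end{conjecture}

By Proposition~\ref{PROP:controlled}, a counterexample must have an uncontrolled pair in its smaller color class. A proof would have to allow for more extremal examples than those in Theorem~\ref{THM:exact}. Indeed, by Lemma~\ref{LEM:construction}, every tight $3$-graph $\bS[X_1,\ldots,X_a]$ has $\varphi(a,b)$ edges, however the sets $X_j$ are placed in $B$.

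\end{document}
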